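\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{\Large Resource Oblivious Algorithms on Trees of Caches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present LJF (Leftmost Job First), a deterministic online scheduler for multicores whose caches form a tree, with private caches at the leaves and any number of shared levels above them. Suppose that each shared cache exceeds the combined size of its children by a factor proportional to the span of the computation. Then every fork-join computation incurs, at all levels simultaneously, at most $1+\eps$ times the misses of its sequential execution on one cache of $1-\eps$ times the size, plus an additive term that does not depend on its work. We also bound the idle time, and so obtain linear speedup. The computation needs no annotations and no balance conditions. General bounds of this kind were previously known only when all caches are private or all are shared.

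We also prove three impossibility results. The scheduler must depend on the cache sizes, as Cole and Ramachandran suggested. The gap between successive levels is necessary, up to a logarithmic factor. Finally, the guarantee fails for general dags, whatever the scheduler.
\end{abstract}

\section{Introduction}\label{sec:intro}

We give a scheduler, {\it Leftmost Job First (LJF)}, that carries the sequential cache performance of any low-span fork-join computation over to a multicore with both private and shared caches. The program uses no machine parameters and says nothing about its own use of memory. To analyze it on such a machine, one needs only its work, its span, and its sequential cache complexity.

The difficulty is that the two kinds of cache make opposite demands. A private cache works well if its processor stays on one long stretch of the sequential execution. A shared cache works well if all the processors below it are near the same point of that execution. LJF hands each cache an interval of the sequential order, takes it back once the cache has touched a fixed multiple of its capacity, and always hands out the earliest interval available. One counting argument then bounds both how often the children of a cache change intervals and how far they run ahead.

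\head{Previous Work.}
Let $W$ be the work of a fork-join computation, $D$ its span, and $Q(m,B)$ the number of misses in its sequential execution with an ideal cache~\cite{FLPR99} holding $m$ blocks of size $B$. Two classical theorems turn these quantities into bounds on $p$ processors.

For private caches, Acar, Blelloch and Blumofe~\cite{ABB02} showed that randomized work stealing~\cite{BL99} incurs $Q(m,B)+O(pDm)$ misses in expectation, if a steal costs at least as much as a miss. Sharper bounds are known for structured computations~\cite{CR17,GNS21}. For one shared cache, Blelloch and Gibbons~\cite{BG04} showed that a parallel depth-first schedule~\cite{BGM99} incurs at most $Q(m,B)$ misses if the cache has $pD$ additional blocks. Blelloch, Gibbons and Simhadri~\cite{BGS10} extended the two theorems to hierarchies in which every level is private, or every level is shared by all processors. These results are a main reason for seeking cache-oblivious algorithms of low span, such as the SPMS sorting algorithm of Cole and Ramachandran~\cite{CR15}.

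Multicores have both kinds of cache, and are usually modeled as trees~\cite{ACF93,Va11}. As far as we know, no comparable theorem has been available for trees, even with two levels. The scheduler of~\cite{BC08} handles two levels for a class of divide-and-conquer algorithms. Space-bounded schedulers~\cite{CRSB13,BFGS11} handle any number of levels, but must be told the space used by each task. Blelloch, Fineman, Gibbons and Simhadri~\cite{BFGS11} pointed out that the bounds based on $Q$ and $D$ do not carry over to general trees. They introduced a more restrictive cost measure, which gives no credit for data reuse between large parallel tasks and which charges for imbalance.

All these schedulers for trees use the cache sizes. Cole and Ramachandran~\cite[Section~3]{CR15} suggested that this dependence is unavoidable, and confined their resource oblivious results to private caches.

We use three earlier ideas. Counting the nodes that run ahead of the sequential order is from~\cite{BGM99}, and its application to caches (our Lemma~\ref{lem:reorder}) is from~\cite{BG04}. Charging one cache load to each contiguous piece of the sequential execution is from~\cite{ABB02}. Combining depth-first priorities with a quota is from Narlikar's DFDeques scheduler~\cite{Na02}, where the quota is on allocated memory and gives a space bound.

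\head{Our Results.}
The machine has $h$ levels of caches. Each processor has a private level 1 cache, and for $2\le i\le h$ each level $i$ cache has $f_i$ children. Main memory is the root, at level $h+1$, and has $f_{h+1}$ children. A level $i$ cache holds $m_i$ aligned blocks of size $B_i$, where $B_i$ divides $B_{i+1}$. We write $X_i$ for the total number of misses over all level $i$ caches.

Fix $0<\eps\le 1/2$, and let
\[
Q_i=Q\big(\lceil(1-\eps)m_i\rceil,B_i\big),\qquad Y=10\,D f_{h+1}m_h .
\]
Thus $Y$ is the cost of filling the top level caches $O(D)$ times. We call the machine {\it separated} (for the given computation) if
\begin{equation}\label{eqn:sep}
m_i\ \ge\ 615\,\eps^{-2}\,D\,f_i\,m_{i-1}\qquad\text{for }2\le i\le h .
\end{equation}
This is the counterpart of the $pD$ additional blocks in~\cite{BG04}, with a child cache in the role of a processor. We have not tried to optimize the constant.

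\begin{theorem}\label{thm:main}
On a separated machine with ideal caches, every execution of a fork-join computation under LJF satisfies
\[
X_i\ \le\ (1+\eps)\,Q_i+Y\qquad\text{for all }1\le i\le h .
\]
With LRU caches of $2m_i$ blocks, $X_i$ is at most twice this bound. If a node takes one time unit plus $b_i$ units for each level $i$ miss, and $s$ is the longest time a node can take, then the running time is at most
\[
\frac1p\Big(W+\sum_{i=1}^h b_iX_i+\frac{s}{m_1}\,(\eps Q_1+Y)\Big).
\]
\end{theorem}

The constants do not depend on $h$, and the miss bounds hold whatever the speeds of the processors. The last term of the time bound is dominated by the bound on the level 1 miss cost when $s\le b_1m_1$, that is, when one node takes no longer than filling a private cache. As in~\cite{BG04}, we do not charge for the scheduler's bookkeeping or for false sharing.

For the lower bounds we let every node take unit time. A {\it schedule} is any assignment of nodes to processors and time steps that respects the edges of the computation. It is {\it $c$-efficient} on a machine if its length is at most $cW/p$ and $X_i\le c\cdot Q(\lceil m_i/c\rceil,B_i)$ at every level. A computation is {\it large} if it touches at least $Y$ blocks of size $B_h$. With $\eps=1/2$, LJF is 4-efficient for every large fork-join computation on every separated machine (Corollary~\ref{cor:eff}). The next theorem shows that this needs the cache sizes, the separation, and the fork-join structure.

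\begin{theorem}\label{thm:lower}
For every integer $c\ge1$ there is a $p_0$ such that the following hold. All block sizes are 1, and the constants in the $O(\cdot)$ terms depend only on $c$.
\begin{enumerate}
\item[(i)] For every $p\ge864c^4$ there are two machines, each with $p$ private caches below one shared cache, and a fork-join computation for which no one schedule is $c$-efficient on both. The computation is large on both machines, and both are separated with $\eps=1/2$.
\item[(ii)] Let $p$ be a multiple of $p_0$, $m$ a multiple of $c$, and $\lambda\ge1$ an integer. On the machine with $p$ private caches of size $m$ below a shared cache of size $\lambda pm$, some large fork-join computation of span $O(\lambda\log(pm))$ has no $c$-efficient schedule.
\item[(iii)] Let $p\ge p_0$, and let $m$ be a sufficiently large multiple of $c$. On $p$ private caches of size $m$, some large dag of span $O(\log m)$, with indegree and outdegree at most 2, has no $c$-efficient schedule. Here $Q$ refers to a given topological order of the dag.
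\end{enumerate}
\end{theorem}

A scheduler that neither is told the cache sizes nor observes their effects behaves identically on the two machines in part (i). It therefore cannot be $o(p^{1/4})$-efficient, which confirms the suggestion in~\cite{CR15}. By part (ii), the factor $D$ in~\eqref{eqn:sep} cannot be replaced by $o(D/\log(pm_1))$.

\head{Roadmap.}
Section~\ref{sec:ljf} describes LJF and proves its two combinatorial properties. Section~\ref{sec:model} specifies the caching model. Section~\ref{sec:misses} bounds the misses, and Section~\ref{sec:perf} bounds the time, completes the proof of Theorem~\ref{thm:main}, and applies it to sorting. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:concl} gives some open problems.

\section{LJF, A New Deterministic Scheduler for Trees of Caches}\label{sec:ljf}

A {\it task} is a nonempty sequence of items, executed one after another. An item is either a single node, or a fork node followed by two parallel tasks followed by a join node. A fork-join computation is a task. Its {\it sequential order} executes the left task of each fork before the right one, and the words ``left'' and ``right'' and the symbol $<$ refer to this order. The {\it depth} of a node is the number of nodes on a longest path ending at it, so depths lie between 1 and $D$. Each node makes at most two memory accesses.

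\head{Jobs.}
For a node $v$, let $J(v)$ consist of $v$ and all later nodes in the smallest task containing $v$. A {\it job} is a set of the form $J(v)$ or $\{v\}$, and $v$ is its {\it head}. The following is immediate from the definition of a task.

\begin{fact}\label{fact:job}
A job is an interval of the sequential order. Each of its nodes lies on a path from its head to its last node. Edges enter it only at the head, and leave it only from the last node. The last node of $J(v)$ has at most one successor.
\end{fact}

A job is {\it ready} if all predecessors of its head have completed, and {\it finished} if all its nodes have completed. A job remains the same set of nodes as the computation proceeds, so it may contain nodes that have already been executed.

\head{Stints.}
A {\it component} is a vertex of the tree together with everything below it. A component works in {\it stints}. A stint begins when its parent hands it a ready, unfinished job. The root has a single stint, whose job is the whole computation.

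A stint ends as soon as its job is finished. It can also be {\it halted}. In that case all stints in progress below it are halted too, no further node is started in it, and it ends when its running nodes complete. The quotas are
\[
K_i=\lceil 40m_i/\eps\rceil\ \text{ for } i<h,\qquad K_h=K_{h+1}=\infty .
\]
A level $i$ stint becomes {\it full}, and is halted, when the nodes started in it have touched at least $K_i$ distinct blocks of size $B_i$. We regard a node as making its accesses when it starts, and we order simultaneous events arbitrarily. Hence a level $i$ stint touches at most $K_i+1$ blocks.

In a level 1 stint, the processor executes the remaining nodes of its job in sequential order. Every other component acts as follows.

\head{LJF}$(J)$, at a component with $f$ children.

\smallskip\noindent
The component keeps a list of jobs in left to right order, initially just $J$. A job is deleted from the list as soon as it is finished. The component repeats {\it rounds} consisting of Steps 1--3. If its stint is halted, it goes directly to Step 3 and starts no further round. The list is discarded when the stint ends.

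\head{Step 1.} {\it Advance.}
Select the $f$ leftmost ready jobs in the list, or all the ready jobs if there are fewer.
\begin{itemize}
\item[\bf 1a.] For each selected job whose head $v$ has not been executed, hand $\{v\}$ to a different child. Wait for these stints to end.
\item[\bf 1b.] Replace each selected job $J(v)$ that is still in the list. If $v$ is a fork with successors $v',v''$ and matching join $w$, replace it by $J(v'),J(v''),J(w)$. Otherwise replace it by $J(v')$, where $v'$ is the successor of $v$.
\end{itemize}

\head{Step 2.} {\it Run.}
Whenever a child is free, hand it the leftmost ready job that no child holds. The job stays in the list, and is available again if the child's stint ends without finishing it. Go to Step 3 as soon as
\begin{itemize}
\item[(a)] $f$ of the child stints begun in this step have become full, or
\item[(b)] some child is free and there is no job to hand it.
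\end{itemize}

\head{Step 3.} {\it Stop.}
Halt all child stints in progress, and wait for them to end.

\head{Comment.}
1. LJF is online. A job is represented by its head, and every head other than the first node of the computation is a successor of an executed node or the join of an executed fork. The scheduler uses only the shape of the tree and the quotas. In particular, it does not use $D$.

2. Step 1 moves a head forward by one node even if the children have already executed far beyond it. This is what lets us analyze each level separately.

\subsection{Counting Rounds and Stints}

Fix one stint, with job $J$, of a component with $f$ children. The jobs in its list are disjoint subsets of $J$, and together they contain all uncompleted nodes of $J$. Consequently the leftmost job in the list is always ready. By induction from the root, the jobs held at one time by different components on the same level are disjoint.

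Let $x$ be a node of $J$ that was not executed before the stint. If $x$ is not started during the stint, then ``before $x$ starts'' means throughout the stint. Before $x$ starts, let $\mathcal A(x)$ be the set of ready jobs in the list whose heads are at most $x$. It is a nonempty initial segment of the ready jobs. Call a round {\it narrow} for $x$ if it begins before $x$ starts and $|\mathcal A(x)|\le f$ when it begins.

\begin{lemma}\label{lem:narrow}
The size of $\mathcal A(x)$ does not grow during Steps 2 and 3. At most $D$ rounds are narrow for $x$.
\end{lemma}

\begin{proof}
A job can enter $\mathcal A(x)$ in two ways. It may be created in Step 1b, replacing an older ready job. Or it may be in the list already, and become ready when a predecessor $u$ of its head completes. In the second case, by Fact~\ref{fact:job}, $u$ is the last node of another ready job in the list. That older job is now finished, and its completion makes no other job ready.

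In both cases the head of the older job is a proper ancestor of the head of the entering job. So the older job was in $\mathcal A(x)$, it now leaves, and the entering job has a deeper head. Only the second case occurs in Steps 2 and 3, which proves the first claim.

Let $\phi$ be the least depth of a head in $\mathcal A(x)$. We have shown that $\phi$ never decreases. If a narrow round is followed by another round, then its Step 1 removed every job that was in $\mathcal A(x)$, and so increased $\phi$. Hence $\phi$ has different values at the beginnings of different narrow rounds. These values lie between 1 and $D$.
\end{proof}

The next lemma says that the children change jobs rarely, except when they use up their quotas.

\begin{lemma}\label{lem:rounds}
Suppose that the stint has $R$ rounds, and that $F$ of its child stints become full. Then $R\le F/f+D$, and there are at most $5fR$ child stints.
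\end{lemma}

\begin{proof}
Take $x$ to be the last node of $J$. Every round begins before $x$ starts, and $\mathcal A(x)$ is the set of all ready jobs in the list. The first round is narrow. If Step 2 ends by condition (b), there are fewer than $f$ ready jobs, so the next round is narrow by Lemma~\ref{lem:narrow}. Every other round follows one that ended by condition (a), and there are at most $F/f$ of those. Thus $R\le D+F/f$.

A round has at most $f$ child stints in Step 1. Consider the stints begun in its Step 2 that do not finish their jobs. At most $f-1$ of them end before Step 3, since these are full, and at most $f$ are in progress when Step 3 begins. This accounts for at most $3f-1$ stints per round.

Each remaining stint causes a different job to be deleted. The list starts with one job, and each round adds at most $2f$ to its length, so there are at most $1+2fR$ such stints. The total is at most $(3f-1)R+1+2fR\le5fR$.
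\end{proof}

Since a full stint executes at least one node, this also shows that LJF terminates. The second property is that the children never get far ahead of the sequential order, however long the stint lasts.

\begin{lemma}\label{lem:ahead}
At most $15fD$ child stints start a node to the right of $x$ before $x$ starts.
\end{lemma}

\begin{proof}
We consider only events before $x$ starts. Call a job {\it late} if it contains a node to the right of $x$. Call a round late if a late job is selected in its Step 1 or handed out in its Step 2. No job of $\mathcal A(x)$ lies to the right of a late job.

If Step 1 selects a late job, it therefore selects all of $\mathcal A(x)$, and the round is narrow. If Step 2 hands out a late job, then every job of $\mathcal A(x)$ is now held by a child, so $|\mathcal A(x)|\le f$. By Lemma~\ref{lem:narrow}, the next round is then narrow, provided that it begins before $x$ starts. Hence the number $L$ of late rounds is at most $2D+1$.

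Every stint to be counted begins in a late round, so we may assume $L\ge1$. As in Lemma~\ref{lem:rounds}, at most $(3f-1)L$ of them belong to Step 1 or fail to finish their jobs. The others finish distinct late jobs of the list. The list starts with at most one late job, and gains late jobs only when a late job is replaced, which adds at most two. So there are at most $1+2fL$ of these stints. The total is at most $5fL\le15fD$.
\end{proof}

\section{Multicore Caching Model}\label{sec:model}

Following~\cite{FLPR99,BGS10}, we treat the levels independently: each cache serves the sequence of all accesses made by the processors below it. An ideal cache incurs the least possible number of misses on that sequence. The nodes of the computation, and the addresses they access, do not depend on the schedule.

Let $\cost_m(S)$ be the number of misses of an initially empty ideal cache with $m$ blocks on the access sequence $S$. It is subadditive under concatenation, and it does not increase when accesses are deleted from $S$. We use two more standard facts.

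\begin{fact}\label{fact:cut}
If $S_1,\ldots,S_r$ are disjoint contiguous parts of $S$, then $\sum_j\cost_m(S_j)\le\cost_m(S)+rm$.
\end{fact}

Indeed, we can serve $S_j$ by loading the blocks that the optimal run on $S$ holds when it reaches $S_j$, and then following that run.

\begin{fact}[Sleator and Tarjan~\cite{ST85}]\label{fact:lru}
An LRU cache with $2m$ blocks incurs at most $2\,\cost_m(S)$ misses on $S$, whatever its initial contents.
\end{fact}

\head{Comment.}
Our bounds charge every stint as if its cache began empty. By Fact~\ref{fact:job}, a node that runs elsewhere during a stint is logically parallel to every node of the stint's job. So the bounds also cover the misses caused by cache coherence, provided that no block is written by one node and accessed by a logically parallel node. Misses due to false sharing, which~\cite{CR15} bounds for SPMS on private caches, are not included.

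\medskip
The following lemma is essentially that of Blelloch and Gibbons~\cite{BG04}. We include a proof because our version counts blocks rather than nodes.

\begin{lemma}\label{lem:reorder}
Let the accesses $S=(a_1,\ldots,a_k)$ be performed in another order $S'$. Suppose that at all times the performed accesses that come after the first unperformed one in $S$ touch at most $E$ blocks. Then $\cost_{m+E}(S')\le\cost_m(S)$.
\end{lemma}

\begin{proof}
Take an optimal run on $S$ that fetches blocks only on demand, and let $C_j$ be its contents just before $a_j$. We serve $S'$ as follows. When $a_j$ is the first unperformed access, we hold $C_j$ together with the blocks of all performed accesses $a_l$ with $l>j$. These are at most $m+E$ blocks. For $j'>j$, every block of $C_{j'}$ is in $C_j$ or is touched by one of $a_j,\ldots,a_{j'-1}$. So we never need to fetch a block other than the one being accessed.

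Suppose that $a_l$ misses on block $z$ while $a_j$ is the first unperformed access. Then $z\notin C_j$, so the run on $S$ misses on $z$ at some position in $[j,l]$. We charge our miss to that one. We do not miss on $z$ again until the first unperformed access is beyond $a_l$. Hence no miss of the run on $S$ is charged twice.
\end{proof}

\section{Bounding the Cache Misses in LJF}\label{sec:misses}

From now through Section~\ref{sec:perf} the machine is separated. Let $A_i$ be the total number of level $i$ stints, and $F_i$ the number that become full. Let $U_i$ be the sum, over all level $i$ stints, of $\cost_{m_i}$ for the accesses of the stint in the order in which they are made. Then $X_i\le U_i$ with ideal caches. By Fact~\ref{fact:lru}, $X_i\le2U_i$ with LRU caches of twice the size.

We first show that a stint costs only two cache loads beyond its share of the sequential misses.

\begin{lemma}\label{lem:level}
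For $1\le i\le h$, $U_i\le Q_i+2m_iA_i$.
\end{lemma}

\begin{proof}
Let $\mu=\lceil(1-\eps)m_i\rceil$. Let $E=0$ if $i=1$, and $E=15f_iD(K_{i-1}+1)$ otherwise. Since $K_{i-1}+1\le41m_{i-1}/\eps$, condition~\eqref{eqn:sep} gives $E\le\eps m_i$. As $E$ is an integer and $\eps\le1/2$, we have $\mu+E\le m_i$ and $E\le\mu$.

Consider a level $i$ stint $\sigma$, and a node $x$ of its job that has not yet started. The nodes to the right of $x$ that $\sigma$ has started touch at most $E$ blocks of size $B_i$. For $i=1$ there are no such nodes. For $i>1$ this follows from Lemma~\ref{lem:ahead}, since a child stint touches at most $K_{i-1}+1$ blocks of size $B_{i-1}$, and hence at most that many of size $B_i$. By Lemma~\ref{lem:reorder}, the contribution of $\sigma$ to $U_i$ is at most $\cost_\mu$ for its nodes taken in sequential order.

Let $x^*$ be the first node of the job that is still unexecuted when $\sigma$ ends. Call a node executed in $\sigma$ {\it settled} if it is to the left of $x^*$. If the job is finished, all the nodes executed in $\sigma$ are settled. Let $S_\sigma$ be the accesses of the settled nodes, in sequential order. The other nodes of $\sigma$ come after these and touch at most $E\le\mu$ blocks. So $\sigma$ contributes at most $\cost_\mu(S_\sigma)+E$.

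For each $\sigma$ that has settled nodes, let $I_\sigma$ be the smallest interval containing them. This interval lies in the job of $\sigma$, and all its nodes have completed when $\sigma$ ends. Cut the sequential order at both ends of every $I_\sigma$. At most $2A_i$ of the resulting pieces contain settled nodes.

We claim that no piece contains settled nodes of two stints $\sigma$ and $\sigma'$. Such a piece would lie in both $I_\sigma$ and $I_{\sigma'}$. The two jobs would then intersect, so one stint, say $\sigma$, ended before the other began. But then the whole piece was complete before $\sigma'$ began, a contradiction.

Thus the sequences $S_\sigma$ are obtained from disjoint collections of pieces by concatenation and deletion. By Fact~\ref{fact:cut}, $\sum_\sigma\cost_\mu(S_\sigma)\le Q_i+2\mu A_i$. Therefore $U_i\le Q_i+(2\mu+E)A_i\le Q_i+2m_iA_i$.
\end{proof}

It remains to count the stints. Let $R_{i+1}$ be the total number of rounds at level $i+1$, and for $1\le i\le h$ define
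\[
G_i=f_{i+1}R_{i+1},\qquad Y_i=10\,m_iG_i .
\]

\begin{lemma}\label{lem:rec}
For $1\le i\le h$, we have $U_i\le Q_i+Y_i$ and $Y_i\le\eps Q_i+Y$.
\end{lemma}

\begin{proof}
Summing Lemma~\ref{lem:rounds} over the level $i+1$ stints gives
\[
A_i\le5G_i,\qquad G_i\le F_i+f_{i+1}D\,A_{i+1}.
\]
The first of these and Lemma~\ref{lem:level} give $U_i\le Q_i+Y_i$.

We prove the second claim by downward induction on $i$. Since $F_h=0$ and $A_{h+1}=1$, we have $Y_h\le Y$. Now let $i<h$. A full stint touches at least $K_i$ blocks, and so contributes at least $K_i$ to $U_i$. Hence
\[
10\,m_iF_i\ \le\ \frac{\eps}{4}\,U_i\ \le\ \frac{\eps}{4}\,(Q_i+Y_i).
\]
Also, by~\eqref{eqn:sep} and $A_{i+1}\le5G_{i+1}$,
\[
10\,m_if_{i+1}D\,A_{i+1}\ \le\ \frac{5\,m_if_{i+1}D}{m_{i+1}}\;Y_{i+1}\ \le\ \frac14\,Y_{i+1}.
\]
Adding these two bounds and using $\eps\le1/2$, we obtain $\frac78Y_i\le\frac{\eps}{4}Q_i+\frac14Y_{i+1}$.

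A cache with more and larger blocks can imitate a smaller one, so $Q_{i+1}\le Q_i$. By the induction hypothesis, $\frac78Y_i\le\frac{\eps}{2}Q_i+\frac14Y$, and the claim follows.
\end{proof}

\section{Overall Performance}\label{sec:perf}

Nothing so far depends on how long the nodes take. We now bound the time that processors spend without a node to execute.

\begin{lemma}\label{lem:idle}
If every node takes time at most $s$, then the idle time summed over all processors is at most $(s/m_1)(\eps Q_1+Y)$.
\end{lemma}

\begin{proof}
While a component is in Step 2, each of its children is in a stint. A processor that is in a stint is executing a node. So whenever a processor is idle, some component above it is in Step 1 or Step 3. Each of these steps lasts at most $s$, because it waits only for nodes that are already running or that start at once.

Let $p_i$ be the number of processors in a level $i$ component. The idle time is at most
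\[
\sum_{i=1}^h2s\,p_{i+1}R_{i+1}\ =\ 2s\sum_{i=1}^hp_iG_i\ =\ \frac s5\sum_{i=1}^h\frac{p_i}{m_i}\,Y_i .
\]
By~\eqref{eqn:sep}, $p_i/m_i\le2^{1-i}/m_1$. By Lemma~\ref{lem:rec}, $Y_i\le\eps Q_1+Y$. Summing the geometric series gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:rec} gives $U_i\le(1+\eps)Q_i+Y$, which yields the miss bounds for both ideal and LRU caches. The processors spend total time $W+\sum_ib_iX_i$ executing nodes. Adding the idle time from Lemma~\ref{lem:idle} and dividing by $p$ gives the time bound.
\end{proof}

\head{Comment.}
The number of jobs handed out at all levels together is $\sum_{i\le h}A_i\le\sum_iY_i/(2m_i)\le(\eps Q_1+Y)/m_1$. This number plays the part of the number of steals in a work-stealing execution.

\begin{corollary}\label{cor:eff}
With $\eps=1/2$ and unit time nodes, LJF is 4-efficient for every large fork-join computation on every separated machine.
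\end{corollary}

\begin{proof}
For a large computation $Y\le Q_h\le Q_i$, so $X_i\le\frac52Q_i$. Lemma~\ref{lem:idle} with $s=1$ bounds the idle time by $\frac32Q_1\le3W$.
\end{proof}

Theorem~\ref{thm:main} applies to any algorithm for which $W$, $D$ and $Q$ are known. For example, the linear space implementation of SPMS has $W=O(n\log n)$ and $D=O(\log n\log\log n)$, and incurs $O(\frac nB\cdot\frac{\log n}{\log M})$ sequential misses on a cache of $M$ words, for $B^2\le M\le n$~\cite{CR15}. Substituting these bounds gives the following, in the model of Section~\ref{sec:model}.

\begin{corollary}
Let $\eps=1/2$ and $M_i=m_iB_i$. Suppose that the machine is separated for SPMS, that $M_i\ge2B_i^2$ for all $i$, that $n\ge YB_h$, and that $s=O(b_1m_1)$. Then under LJF, SPMS incurs $O(\frac n{B_i}\cdot\frac{\log n}{\log M_i})$ misses at each level $i$, and runs in time
\[
O\Big(\frac1p\Big[n\log n+\sum_{i=1}^hb_i\,\frac n{B_i}\cdot\frac{\log n}{\log M_i}\Big]\Big).
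\]
\end{corollary}

\section{Lower Bounds for Arbitrary Schedules}\label{sec:lower}

In this section blocks have size 1 and nodes take unit time. The bounds hold for all schedules, including those chosen offline, and for all replacement policies.

\subsection{Tiles and Sweeps}

Our computations only read data. They touch $Z$ blocks in all, divided into {\it tiles} of $a$ blocks each. A {\it sweep} of a tile is a balanced fork-join tree with $a^2$ leaves, one for each ordered pair of blocks in the tile. Each leaf reads its two blocks, and the other nodes access nothing. A sweep has $3a^2-2$ nodes and span $O(1+\log a)$.

The idea is that a fast sweep must copy its tile into many private caches, while slow sweeps force many tiles to be in use at once. The next two lemmas make this precise. In a given schedule, call a tile {\it $\kappa$-spread} if one of its sweeps takes less than $a^2/\kappa$ time from start to end.

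\begin{lemma}\label{lem:spread}
The blocks of a $\kappa$-spread tile cause at least $a\sqrt\kappa$ misses in the private caches, whatever their size.
\end{lemma}

\begin{proof}
Consider a sweep that takes less than $a^2/\kappa$ time. A processor that executes $t$ of its leaves touches at least $\sqrt t$ blocks of the tile, and misses on each of them at some time. Since $t\le a^2/\kappa$, we have $\sqrt t\ge t\sqrt\kappa/a$. The values $t$ sum to $a^2$.
\end{proof}

A {\it wait} of a block is a time interval that is followed by an access to the block. When we list several waits of one block, each must be followed by an access before the next begins.

\begin{lemma}\label{lem:wait}
Suppose that a schedule of length $T$ has $\Gamma$ waits, each of length at least $\tau$. If the level $i$ caches together hold $C$ blocks, then $X_i\ge\Gamma-CT/\tau$.
\end{lemma}

\begin{proof}
The total time spent by blocks in these caches is at most $CT$. So there are at most $CT/\tau$ waits throughout which the block is in some level $i$ cache. In every other wait the block is absent at some moment, and must be fetched between that moment and its next access. These fetches are distinct.
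\end{proof}

\subsection{Fork-Join Computations}

A {\it group} consists of $k$ rows of $g$ tiles each. A {\it pass} over a group treats the rows one after another, sweeping the $g$ tiles of a row in parallel. The computation $\mathcal C(N,k,g,\rho)$ treats $N$ disjoint groups in parallel, and makes $H=8\rho+1$ successive passes over each. Thus $Z=Nkga$ and $W\le3HZa$, and the span is $O(Hk\log(2ga)+\log N)$. The sequential execution has
\[
Q(a,1)\le HZ,\qquad Q(kga,1)=Z .
\]

\begin{lemma}\label{lem:tradeoff}
Consider a schedule of $\mathcal C(N,k,g,\rho)$ that has length at most $\alpha W/p$ and incurs at most $\beta Z$ misses in private caches of some size. If $864\,\alpha\beta^2C\le pka$, then it incurs at least $\rho Z$ misses in a shared cache of $C$ blocks.
\end{lemma}

\begin{proof}
Let $\kappa=16\beta^2$. By Lemma~\ref{lem:spread}, at most a quarter of the tiles are $\kappa$-spread. Call a group {\it slow} if at most half of its tiles are $\kappa$-spread. Then at least half of the groups are slow.

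In a slow group at least $k/2$ rows contain a tile that is not $\kappa$-spread. So each pass over it takes time at least $\tau=ka^2/(32\beta^2)$. Each of its $4\rho$ even-numbered passes is a wait for every block of the group, since the following pass reads them all. This gives $\Gamma\ge2\rho Z$ waits.

The schedule has length $T\le3\alpha HZa/p\le27\alpha\rho Za/p$. Hence
\[
\frac{CT}{\tau}\ \le\ \frac{864\,\alpha\beta^2C}{pka}\;\rho Z\ \le\ \rho Z,
\]
and Lemma~\ref{lem:wait} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Use $\mathcal C(a,1,1,2c)$. It has $Z=a^2=Q(a,1)$ and $D=O(c\log a)$. The first machine has $m_1=ca$ and $m_2=2460\,Dp\,ca$. The second has $m_1=2$ and $m_2=ca$. If $a$ is sufficiently large, both machines are separated, and $Z\ge10Dm_2=Y$ on both.

Suppose that a schedule is $c$-efficient on the first machine. Then it has length at most $cW/p$ and incurs at most $cZ$ private misses. Since $p\ge864c^4$, Lemma~\ref{lem:tradeoff} applies with $\alpha=\beta=c$ and $C=ca$. On the second machine the schedule therefore has $X_2\ge2cZ>c\cdot Q(m_2/c,1)$.
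\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Let $\rho=2c$, so that $H=16c+1$. Let $p_0$ be any integer with $p_0\ge864c^4H^2$. Use $\mathcal C(N,k,g,\rho)$ with
\[
a=m/c,\qquad k=\lambda p_0,\qquad g=p/p_0 .
\]
A group then has exactly $\lambda pm/c=m_2/c$ blocks. The computation is large when $N\ge10cD$. Since $D=O(\lambda\log(pm)+\log N)$, we can choose such an $N$ with $D=O(\lambda\log(pm))$.

A $c$-efficient schedule would have length at most $cW/p$ and at most $cHZ$ private misses. Lemma~\ref{lem:tradeoff} then applies with $\alpha=c$, $\beta=cH$ and $C=\lambda pca$. It gives $X_2\ge2cZ>c\cdot Q(m_2/c,1)$, a contradiction.
\end{proof}

\subsection{General Dags}

It was known that work stealing can have poor locality on general dags~\cite{ABB02}. The following construction rules out every scheduler.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(iii)]
Let $\kappa=64c^2$, $k=256c^2\kappa$ and $H=32c$. We require $p_0\ge128cH\kappa$. Let $a=m/c$, and take $N=a$ groups of $k$ tiles each, so that $Z=Nka$. Every tile is swept $H$ times, and $(\gamma,j,r)$ denotes the $r$-th sweep of tile $j$ in group $\gamma$. Whenever both sweeps exist, we impose the constraints
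\[
(\gamma,j,r)\to(\gamma,j+1,r),\qquad(\gamma,j,r)\to(\gamma,j,r+1),\qquad(\gamma,k,r)\to(\gamma',1,r+1)\ \text{ for }\gamma<\gamma'.
\]
We reduce all degrees to 2 using binary trees of nodes that access nothing. This adds at most two nodes per constraint, and at most $6HZ$ in all, so $W\le4HZa$ for $a\ge6$.

A path meets at most $kH$ sweeps, so $D=O(\log m)$, and the dag is large if $m$ is sufficiently large. The sequential order takes the sweeps lexicographically. It performs all sweeps of a tile consecutively, so $Q(a,1)=Z$.

Suppose that a schedule is $c$-efficient, and let $T$ be its length. Since $X_1\le cZ$, Lemma~\ref{lem:spread} shows that at most an eighth of the tiles are $\kappa$-spread. Now call a group slow if at most a quarter of its tiles are $\kappa$-spread. At least $N/2$ groups are slow. Let $\tau=ka^2/(4\kappa)$. As $T\le4cHZa/p$,
\begin{equation}\label{eqn:ratio}
T/\tau\ \le\ 16cH\kappa N/p\ \le\ N/8 .
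\end{equation}

Let $t(\gamma,j,r)$ be the time at which sweep $(\gamma,j,r)$ starts. Fix $j$ and an odd $r<H$. For slow groups $\gamma<\gamma'$, the sweeps $(\gamma,j,r),\ldots,(\gamma,k,r)$ and $(\gamma',1,r+1),\ldots,(\gamma',j-1,r+1)$ must run one after another. At least $k/2$ of these $k$ sweeps are of tiles that are not $\kappa$-spread. Hence
\[
t(\gamma',j,r+1)\ \ge\ t(\gamma,j,r)+2\tau .
\]
If also $t(\gamma',j,r+1)-t(\gamma',j,r)<\tau$, then $t(\gamma',j,r)>t(\gamma,j,r)+\tau$. So at most $1+T/\tau$ slow groups $\gamma'$ have such a short gap. By~\eqref{eqn:ratio}, this number is at most $N/4$ when $N\ge8$.

For each of the other slow groups $\gamma$, of which there are at least $N/4$, the interval from $t(\gamma,j,r)$ to $t(\gamma,j,r+1)$ has length at least $\tau$. It is a wait for all $a$ blocks of the tile, since sweep $r+1$ reads them before sweep $r+2$ can begin. Summing over $j$ and odd $r$ gives $\Gamma\ge HZ/8$.

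The caches together hold $C=pca$ blocks. By~\eqref{eqn:ratio}, $CT/\tau\le16c^2\kappa HNa=HZ/16$. Lemma~\ref{lem:wait} now gives $X_1\ge HZ/16=2cZ$, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that work, span and sequential cache complexity suffice to bound the performance of any fork-join computation on a tree of caches, once successive levels are separated by a factor proportional to the span. The algorithm can be entirely resource oblivious, and the scheduler needs only the shape of the tree and one quota per level. The lower bounds show that the scheduler cannot ignore the cache sizes, that the separation is necessary up to a logarithmic factor, and that the result does not extend to general dags.

Three questions remain open. The first is to close the logarithmic gap between~\eqref{eqn:sep} and Theorem~\ref{thm:lower}(ii). The second is to find the best tradeoff between time and misses on machines that are not separated. The third is to account for the costs left out of our model: maintaining the job lists, counting the blocks touched, allocating execution stacks, and false sharing.

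\end{document}
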